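\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Lb}{\LL^1_{\rm b}}
\newcommand{\Llsc}{\LL^1_{\rm lsc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
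\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=1pt,topsep=3pt}

\begin{document}

\title{Second Order Backward SDEs for Strong Control Problems with Degenerate Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the control of a path-dependent stochastic differential equation by processes adapted to the driving Brownian motion. With no nondegeneracy assumption, we show that the value process is the unique solution of a second order backward SDE without orthogonal martingale whenever the reward is an $L^1$-limit of bounded lower semicontinuous functionals. The same holds for Borel rewards if the kernel of the diffusion coefficient is deterministic. In general the statement is false, already for the indicator of a compact set. For the $G$-expectation with an arbitrary set of volatility matrices, we determine exactly when it holds for all Borel rewards. In one dimension, it fails if and only if the volatility can take both zero and nonzero values.
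\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion and let $X^\nu$ solve
\begin{equation}\label{eq:SDE}
 X_t=x+\int_0^t\mu(r,X,\nu_r)\,dr+\int_0^t\sigma(r,X,\nu_r)\,dW_r,\quad 0\le t\le T,
\end{equation}
where $\mu$ and $\sigma$ are Lipschitz functionals of the past trajectory. The control $\nu$ is \emph{strong}, that is, adapted to $W$. Let $\cP$ be the set of laws of the processes $X^\nu$. We would like to describe the dynamic value of the problem $\sup_\nu E[\xi(X^\nu)]$ by the second order backward SDE (2BSDE)
\begin{equation}\label{eq:intro}
 Y_t=\xi-\int_t^T Z_s\,dM^P_s+K^P_T-K^P_t\quad P\text{-a.s. for all }P\in\cP.
\end{equation}
Here $M^P$ is the martingale part of the canonical process under $P$, and the increasing processes $K^P$ satisfy a minimality condition.

Nutz \cite[Theorem~6.4]{Nutz12}, building on \cite{NutzSoner,STZ12}, obtained this description under three hypotheses: every $X^\nu$ generates the Brownian filtration, $\sigma$ is invertible, and $\xi$ is an $L^1$-limit of bounded uniformly continuous functionals. The solution is shown there to be of class (D) when the limit holds in $L^p$ for some $p>1$. Invertibility excludes, for instance, a state with a component of finite variation, or a volatility that can be switched off.

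Later work has relaxed these hypotheses in two ways. For strong controls with \emph{positive definite} volatility, Neufeld and Nutz \cite{NN} treated Borel rewards, and Ren, Touzi and Yang \cite{RTY} developed an $L^1$-theory. For \emph{degenerate} volatility and Borel rewards, Possama\"i, Tan and Zhou \cite{PTZ} solved a 2BSDE containing an additional orthogonal martingale; see \cite{PRS} for the extension to jumps. This martingale can be removed by the optional decomposition theorem \cite{EQ} when the family of laws is saturated, that is, closed under the relevant equivalent changes of measure \cite{Nutz15,PTZ}. Saturation is natural for weak controls, but a change of measure need not preserve the adaptedness of $\nu$ to the driving noise. In the degenerate $G$-framework, representation results are available for quasi-continuous rewards \cite{STZ11,HJL}. These results leave open whether~\eqref{eq:intro} holds for strong controls when the volatility is degenerate and the reward is discontinuous.

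We first remove the filtration hypothesis, the invertibility of $\sigma$ and the restriction $p>1$ from Nutz's theorem (Theorem~\ref{th:2bsde}). The value process is the unique solution of~\eqref{eq:intro} in the class (D) for every $L^1$-limit of bounded lower semicontinuous functionals. If $\ker\sigma(t,\omega,u)$ depends only on $t$, this is true for every uniformly integrable Borel reward. No boundedness of the coefficients and no continuity in $(t,u)$ is needed. For continuous rewards and regular coefficients, one could also argue through the equality of strong and weak values \cite{ElKarouiTan}.

One would like to drop the remaining condition and have~\eqref{eq:intro} for all $\sigma$ and all bounded Borel $\xi$. Our main result shows that this is impossible, and gives the exact criterion in the case $\mu\equiv0$, $\sigma(t,\omega,u)=u$ of the $G$-expectation (Theorem~\ref{th:sharp}). For a set $U$ of $d\times d$ matrices, the 2BSDE is solvable in the class (D) for all bounded Borel rewards if and only if
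\[
 \ker u\text{ is the same for all }u\in U,\quad\text{or}\quad uu^\top\text{ is the same for all }u\in U.
\]
In all other cases, such as $d=1$ and $U=[0,1]$, there is a compact set of paths whose indicator has value at most $\eps$ and superhedging price at least $1-\eps$. Thus lower semicontinuity cannot be replaced by upper semicontinuity, and the superhedging duality of \cite{NN} does not extend to nonnegative definite volatility.

The counterexample asks the controller to report a Brownian path, including the part of the noise that does not enter the state. The report is inspected on a set of times of measure at most $1/2$, and the inspection times at each scale depend on the report at the next finer scale. A weak control can add a drift between inspections. We show that a strong control cannot profit in this way. Obstructions of this kind go back to Tsirelson's equation \cite{T75} and to the change of measure of Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST}, which inspired our cascade of scales. We also borrow the comparison of nearby copies from the theory of cosy filtrations \cite{T97,ES}, and the use of random keys from universal hashing \cite{CW}. The difference from \cite{DFST} is that our obstruction must act at all times, and against every strong control, including those whose report is not a semimartingale.

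Section~\ref{se:value} sets up the control problem and Section~\ref{se:DP} constructs the value process. The 2BSDE is solved in Section~\ref{se:2BSDE}, and the criterion is proved in Section~\ref{se:sharp}.

\section{Construction of the Value Function}\label{se:value}

\subsection{Notation}

Let $\Omega=C([0,T];\R^d)$, with canonical process $B$, raw filtration $\F=(\cF_t)$ and seminorms $\|\omega\|_t=\sup_{s\le t}|\omega_s|$. The usual augmentation of $\F$ under a probability $P$ is denoted by $\F^P$. Let $\Omega^t$ be the space of continuous paths on $[t,T]$ starting at zero, with Wiener measure $P_0^t$. The noise $W$ is the canonical process on $(\Omega^0,P_0)$, where $P_0=P_0^0$. Its raw and augmented filtrations are $\F^W$ and $\bar\F^W$, and $E$ denotes Wiener expectation.

\subsection{The Controlled SDE}

Let $U$ be a nonempty Borel subset of a Euclidean space. The coefficients $\mu$ and $\sigma$ are Borel functions on $[0,T]\times\Omega\times U$, with values in $\R^d$ and $\R^{d\times d}$, such that for some constant $L$,
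\[
 |\mu(t,\omega,u)-\mu(t,\omega',u)|+|\sigma(t,\omega,u)-\sigma(t,\omega',u)|\le L\|\omega-\omega'\|_t .
\]
Put $c(t,u)=|\mu(t,0,u)|+|\sigma(t,0,u)|^2$. Let $\cU^t$ be the set of $U$-valued progressively measurable processes $\nu$ on $\Omega^t$ such that $\int_t^Tc(r,\nu_r)\,dr<\infty$ a.s. We assume that $\cU:=\cU^0$ is nonempty and fix $x\in\R^d$. For $\nu\in\cU$, equation~\eqref{eq:SDE} has a unique solution $X^\nu$, and we set $\cP=\{P_0\circ(X^\nu)^{-1}:\nu\in\cU\}$. A set is polar if it is null for every $P\in\cP$, and a property holds quasi-surely (q.s.) if it holds outside a polar set.

Let $L^1_\cP$ be the space of Borel functions with $\|\xi\|:=\sup_{P\in\cP}E^P[|\xi|]<\infty$. We write
\[
 \LL^1\subseteq\Llsc\subseteq\Lb
\]
for the closures in $L^1_\cP$ of the bounded functions which are, respectively, uniformly continuous, lower semicontinuous and Borel. The first space is the one used in \cite{Nutz12}. The last consists of all $\xi$ with $\|(|\xi|-n)^+\|\to0$; it contains every Borel $\xi$ which is bounded in $L^p(P)$, uniformly in $P\in\cP$, for some $p>1$.

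\subsection{The Value Function}

For $\omega\in\Omega$ and $\nu\in\cU^t$, let $X^{t,\omega,\nu}$ equal $\omega$ on $[0,t]$ and follow the dynamics~\eqref{eq:SDE} afterwards. Given $\xi\in L^1_\cP$, define
\[
 J_t(\omega,\nu)=E[\xi(X^{t,\omega,\nu})],\qquad V_t(\omega)=V_t(\xi;\omega)=\sup_{\nu\in\cU^t}J_t(\omega,\nu),
\]
with the convention $\infty-\infty=-\infty$. In particular, $V_T=\xi$.

As in \cite[Section~3]{NN}, we regard $\cU^t$ as a subset of the Polish space of equivalence classes of progressively measurable processes under convergence in measure. There are representatives $\nu_r(w)$ which are jointly Borel in $\nu$ and progressive in $(r,w)$. To obtain them, approximate $\nu$ within $4^{-n}$ by the first suitable member of a fixed dense sequence and pass to the a.e.\ limit. Fubini's theorem now shows that $\cU^t$ is a Borel set. Stochastic integrals, and hence Picard iterates, depend measurably on a parameter \cite{SY}, so $J_t$ is Borel. By \cite[Propositions~7.47 and~7.50]{BS}, $V_t$ is measurable for the universal completion $\cF_t^*$ of $\cF_t$, and for $\eps>0$ there is a universally measurable map $\hat\nu:\Omega\to\cU^t$, depending only on $\omega|_{[0,t]}$, with
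\begin{equation}\label{eq:selector}
 J_t(\cdot,\hat\nu(\cdot))\ge V_t-\eps\ \text{ on }\{V_t<\infty\},\qquad J_t(\cdot,\hat\nu(\cdot))\ge1/\eps\ \text{ on }\{V_t=\infty\}.
\end{equation}

\section{Dynamic Programming and Path Regularity}\label{se:DP}

The arguments of this section are standard; compare \cite{ElKarouiTan,NN,Nutz12}. We condition on the noise rather than on the state, so no hypothesis on the filtration of $X^\nu$ is needed.

\begin{lemma}\label{le:DP}
Let $\xi\in L^1_\cP$, $\nu\in\cU$, $t\in[0,T]$ and $\eps>0$. Then $V_t(X^\nu)$ is integrable and
\begin{equation}\label{eq:DPle}
 E[\xi(X^\nu)\,|\,\cF^W_t]\le V_t(X^\nu).
\end{equation}
There is $\nu'\in\cU$, equal to $\nu$ on $[0,t]$, such that
\begin{equation}\label{eq:DPge}
 E[\xi(X^{\nu'})\,|\,\cF^W_t]\ge V_t(X^\nu)-\eps.
\end{equation}
Consequently, $V(X^\nu)$ is a supermartingale.
\end{lemma}

\begin{proof}
Let $\nu^{t,w}$ be obtained from $\nu$ by freezing the noise on $[0,t]$ to be $w$. For a.e.\ $w$ we have $\nu^{t,w}\in\cU^t$ and
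\[
 E[\xi(X^\nu)\,|\,\cF^W_t](w)=J_t(X^\nu(w),\nu^{t,w});
\]
see \cite[Lemma~3.3]{Nutz12} or \cite{CTT}. This gives~\eqref{eq:DPle}. Take a Borel version of $\hat\nu$ under the law of $X^\nu_{\cdot\wedge t}$, and let $\nu'$ follow $\nu$ up to $t$ and $\hat\nu(X^\nu)$ afterwards. Then $\nu'\in\cU$ by Fubini's theorem, and $E[\xi(X^{\nu'})|\cF_t^W]=J_t(X^\nu,\hat\nu(X^\nu))$. The $L^1$-norm of this variable is at most $\|\xi\|$. Since $\eps$ is arbitrary, \eqref{eq:selector} shows that $V_t(X^\nu)<\infty$ a.s., and integrability and~\eqref{eq:DPge} follow. Finally, for $s\le t$,
\[
 E[V_t(X^\nu)|\cF_s^W]\le E[\xi(X^{\nu'})|\cF_s^W]+\eps\le V_s(X^\nu)+\eps.\qedhere
\]
\end{proof}

Let $\cG_t$ be generated by $\cF^*_{t+}$ and the polar sets, and let $\G=(\cG_t)$. We write $\cP(\cG_t,P)$ for the set of $P'\in\cP$ that agree with $P$ on $\cG_t$. By the regularization theorem for supermartingales \cite[Theorem~VI.2]{DM}, the limits
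\[
 \cE_t(\xi):=\lim_{r\downarrow t,\ r\in\mathbb{Q}}V_r(\xi),\quad t<T,\qquad \cE_T(\xi):=\xi
\]
define a c\`adl\`ag $\G$-adapted process outside a polar set, on which we put $\cE(\xi)=0$. We call $\cE(\xi)$ the \emph{value process}. A process is of class (D) if it is so in $\F^P$ under every $P\in\cP$.

\begin{proposition}\label{pr:value}
Let $\xi\in L^1_\cP$ and $Y=\cE(\xi)$. Let $\nu\in\cU$ and let $P$ be the law of $X^\nu$.
\begin{enumerate}
\item $Y(X^\nu)$ is an $\bar\F^W$-supermartingale, $Y_t\le V_t$ q.s., and
\begin{equation}\label{eq:esssup}
 Y_t=\esssup_{P'\in\cP(\cG_t,P)}E^{P'}[\xi|\cG_t]\quad P\text{-a.s.}
\end{equation}
\item For $\xi'\in L^1_\cP$ and every $\bar\F^W$-stopping time $\tau$,
\begin{equation}\label{eq:contr}
 E\big[|\cE(\xi)(X^\nu)-\cE(\xi')(X^\nu)|_\tau\big]\le\|\xi-\xi'\|.
\end{equation}
In particular, $Y(X^\nu)$ and $Y$ are of class {\rm(D)} if $\xi\in\Lb$.
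\item If $\xi\in\Llsc$, then $Y_t=V_t$ q.s.\ for every $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first two claims follow from the regularization theorem, as $\bar\F^W$ is right-continuous. By the tower property, $Y$ is a supermartingale in $\F^{P'}$ for all $P'\in\cP$. This gives ``$\ge$'' in~\eqref{eq:esssup}. For $t<T$, we have $V_r(X^\nu)\to Y_t(X^\nu)$ in $L^1$ as $r\downarrow t$ along the rationals. Choose $r>t$ with $E^P[V_r]\ge E^P[Y_t]-\eps$, and let $P'$ be the law corresponding to the control in~\eqref{eq:DPge} at time $r$. Then $P'=P$ on $\cF_r$, hence on $\cG_t$, and $E^{P'}[\xi]\ge E^P[Y_t]-2\eps$. This proves equality.

(ii) By~\eqref{eq:esssup}, $|\cE(\xi)-\cE(\xi')|\le\cE(|\xi-\xi'|)$ q.s. Apply optional sampling to the right-hand side. Taking $\xi'$ bounded gives the class (D) property.

(iii) Suppose first that $\xi$ is bounded and Lipschitz. The usual SDE estimate gives $|V_r(\omega)-V_r(\omega')|\le C\|\omega-\omega'\|_r$ with $C$ independent of $r$; see \cite[Section~2.3]{Nutz12}. For $\nu'$ as in~\eqref{eq:DPge}, it follows that
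\[
 Y_t(X^\nu)=Y_t(X^{\nu'})\ge E[\xi(X^{\nu'})|\cF^W_t]\ge V_t(X^\nu)-\eps.
\]
A bounded lower semicontinuous $\xi$ is an increasing limit of such functions $\xi^n$, and then $\cE_t(\xi)\ge\cE_t(\xi^n)=V_t(\xi^n)\uparrow V_t(\xi)$. We pass to $\Llsc$ by~\eqref{eq:contr} and the same estimate for $V_t$, which follows from Lemma~\ref{le:DP}.
\end{proof}

\section{Hamilton--Jacobi--Bellman 2BSDE}\label{se:2BSDE}

Under $P\in\cP$, the process $B$ is a continuous $\F^P$-semimartingale by Stricker's theorem \cite{Stricker}. Let $M^P$ be its local martingale part.

\begin{definition}
Let $Y$ be c\`adl\`ag and $\G$-adapted, and let $Z$ be $\G$-predictable with $\int_0^TZ^\top d\br{B}Z<\infty$ q.s. We call $(Y,Z)$ a \emph{generalized solution} if for each $P\in\cP$ there are an integrable $\F^P$-adapted increasing process $K^P$ and a continuous $\F^P$-local martingale $N^P$ with $\br{N^P,B}=0$, both starting at zero, such that for all $t$ and $P$,
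\begin{gather}
 Y_t=\xi-\int_t^TZ_s\,dM^P_s-(N^P_T-N^P_t)+K^P_T-K^P_t\quad P\text{-a.s.},\label{eq:2bsde}\\
 \essinf_{P'\in\cP(\cG_t,P)}E^{P'}[K^{P'}_T-K^{P'}_t\,|\,\cG_t]=0\quad P\text{-a.s.}\label{eq:min}
\end{gather}
It is a \emph{solution} of the 2BSDE if $N^P=0$ for all $P\in\cP$.
\end{definition}

Solutions in this sense are those of \cite[Definition~6.3]{Nutz12}, with the filtrations completed as above. Part (i) of the next theorem is close to results of \cite{PTZ,RTY}; the point is part (ii).

\begin{theorem}\label{th:2bsde}
Let $\xi\in\Lb$.
\begin{enumerate}
\item There is $Z^\xi$ such that $(\cE(\xi),Z^\xi)$ is a generalized solution. It is the only one with $Y$ of class {\rm(D)}, where $Z$ and $Z'$ are identified if $d\br{B}Z=d\br{B}Z'$ q.s. Every generalized solution with $Y^-$ of class {\rm(D)} satisfies $Y\ge\cE(\xi)$ q.s.
\item The pair $(\cE(\xi),Z^\xi)$ is a solution of the 2BSDE if one of the following holds:
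\begin{enumerate}[label={\rm(\alph*)}]
\item $\xi\in\Llsc$;
\item $\ker\sigma(t,\omega,u)$ depends only on $t$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The next lemma replaces saturation. For a bounded progressively measurable $h$, let $\Lambda^h=\exp(\int_0^Th\,dW-\frac12\int_0^T|h|^2dr)$ and $dQ^h=\Lambda^hdP_0$. The proof uses the familiar approximation of Girsanov drifts by elementary ones, as in \cite{BD}.

\begin{lemma}\label{le:girsanov}
Let $\xi$ be bounded and Borel. Suppose that $\xi$ is lower semicontinuous or that {\rm(b)} holds. If $\nu\in\cU$ and $\sigma(r,X^\nu,\nu_r)h_r=0$ a.e., then $\cE(\xi)(X^\nu)$ is a $Q^h$-supermartingale.
\end{lemma}

\begin{proof}
We may assume $\xi\ge0$. Fix $s<t$, take $\nu'$ as in~\eqref{eq:DPge}, and put $X=X^{\nu'}$ and $g=h\1_{(s,t]}$. Then $\sigma(r,X,\nu'_r)g_r=0$ a.e., and
\begin{equation}\label{eq:g1}
 E^{Q^h}[V_t(X^\nu)|\cF^W_s]\le E[\Lambda^g\xi(X)|\cF^W_s]+\eps.
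\end{equation}
Choose uniformly bounded elementary processes $g^n$, vanishing on $[0,s]$, with $g^n\to g$ in $L^2(dr\times P_0)$. In case (b), replace $g^n_r$ by its orthogonal projection onto the deterministic space $\ker\sigma(r,\cdot,\cdot)$; this preserves the convergence. In either case, on each interval $(t_k,t_{k+1}]$ of a finite partition, $g^n_r$ is a function of $r$ and $W|_{[0,t_k]}$. By induction on $k$, we can therefore recover $W$ in a nonanticipative way from the $Q^{g^n}$-Brownian motion $W^n=W-\int g^n\,dr$. Hence $\nu'$ is a strong control for $W^n$. The corresponding state $X^n$ satisfies
\[
 dX^n_r=\big[\mu(r,X^n,\nu'_r)-\sigma(r,X^n,\nu'_r)g^n_r\big]\,dr+\sigma(r,X^n,\nu'_r)\,dW_r
\]
and equals $X^\nu$ on $[0,s]$. Applying~\eqref{eq:DPle} under $Q^{g^n}$ gives
\begin{equation}\label{eq:g2}
 E[\Lambda^{g^n}\xi(X^n)|\cF^W_s]\le V_s(X^\nu).
\end{equation}

In case (b), we have $X^n=X$. In general, the process
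\[
 F^n=\int\sigma(r,X,\nu'_r)g^n_r\,dr=\int\sigma(r,X,\nu'_r)(g^n_r-g_r)\,dr
\]
tends to zero uniformly in probability, by the Cauchy--Schwarz inequality. Up to the time $\tau$ when $|F^n|$ reaches $\delta$, the Lipschitz condition and Gronwall's lemma give $E[\|X^n-X\|_\tau^2]\le C\delta^2$, with $C$ independent of $n$. So $X^n\to X$ in probability. Under either hypothesis, it follows that $\liminf_n\Lambda^{g^n}\xi(X^n)\ge\Lambda^g\xi(X)$ a.s.\ along a subsequence. By Fatou's lemma and~\eqref{eq:g2}, the right-hand side of~\eqref{eq:g1} is at most $V_s(X^\nu)+\eps$. Thus $V(X^\nu)$ is a bounded $Q^h$-supermartingale, and so is its right limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2bsde}]
\emph{Step 1: Existence.} Let $Y=\cE(\xi)$. Pathwise integration \cite{Bichteler,Karandikar} provides $\G$-adapted versions of $\br{B}$ and $[Y,B]$ that are valid under all $P\in\cP$; cf.\ \cite[Proposition~4.10]{NutzSoner}. Let $\hat a$ and $\hat b$ be their left derivatives, set to zero where these do not exist. Put $Z^\xi=\hat a^+\hat b$, where $\hat a^+$ is the Moore--Penrose inverse.

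Fix $\nu\in\cU$, let $X=X^\nu$ have law $P$, and write $\sigma_r=\sigma(r,X,\nu_r)$. By the Doob--Meyer and Brownian representation theorems,
\begin{equation}\label{eq:DM}
 Y(X)=Y_0(X)+\int\zeta\,dW-A
\end{equation}
with $A$ predictable, increasing and integrable. Hence $\hat a(X)=\sigma\sigma^\top$ and $\hat b(X)=\sigma\zeta$. If $\Pi_r$ is the orthogonal projection onto $\ker\sigma_r$, we obtain
\begin{equation}\label{eq:proj}
 \sigma^\top Z^\xi(X)=\zeta-\Pi\zeta\quad\text{a.e.}
\end{equation}
In particular, $Z^\xi$ is integrable for $M^P$.

The jumps of $Y(X)$ are those of $-A$. Thus $K^d=-\sum_{s\le\cdot}\Delta Y_s$ is increasing and $P$-integrable, and $(Y+K^d)(X)$ is a continuous supermartingale of class (D). By the tower property, so is $Y+K^d$ in $\F^P$. Write $Y+K^d=Y_0+\tilde N-K^c$, with a continuous martingale $\tilde N$ and a continuous increasing process $K^c$, and set
\[
 K^P=K^c+K^d,\qquad N^P=\tilde N-\int Z^\xi\,dM^P.
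\]
Then~\eqref{eq:2bsde} holds. Quadratic covariations do not depend on the filtration, so $\br{\tilde N}(X)=\int|\zeta|^2dr$ and $\br{\tilde N,B}(X)=\int\sigma\zeta\,dr$. With~\eqref{eq:proj}, this yields
\begin{equation}\label{eq:N}
 \br{N^P,B}=0,\qquad\br{N^P}(X)=\int|\Pi\zeta|^2\,dr.
\end{equation}
Finally, $E^P[K^P_T-K^P_t|\cG_t]=Y_t-E^P[\xi|\cG_t]$ for every $P$, so~\eqref{eq:min} follows from~\eqref{eq:esssup}.

\emph{Step 2: Uniqueness.} For any generalized solution, $Y+K^P$ is a local martingale, and $Y_0$ is $P$-a.s.\ constant by Blumenthal's law. If $Y^-$ is of class (D), this local martingale is a supermartingale. Then $Y_t\ge E^P[\xi|\cG_t]$ for all $P$, and $Y\ge\cE(\xi)$ by~\eqref{eq:esssup}. If $Y$ is of class (D), it is a martingale, and \eqref{eq:min} and~\eqref{eq:esssup} give $Y=\cE(\xi)$. The identity $d[Y,B]=d\br{B}Z$ then determines $Z$.

\emph{Step 3: Proof of} (ii). Keep the notation of Step~1. Choose bounded Borel $\xi^n$, lower semicontinuous in case (a), such that $\sum_n\|\xi^n-\xi\|<\infty$. Then $\eta=|\xi|+\sum_n|\xi^n-\xi|$ is in $L^1_\cP$ and $|\cE(\xi^n)|\le\cE(\eta)$ q.s. The nonnegative supermartingale $\cE(\eta)(X)$ is dominated by its local martingale part, which is continuous. Hence there are stopping times, increasing stationarily to $T$, up to each of which the processes $\cE(\xi^n)(X)$ are uniformly bounded. By Lemma~\ref{le:girsanov}, \eqref{eq:contr} and bounded convergence, $Y(X)$ is a local $Q^h$-supermartingale for every bounded $h$ with $\sigma h=0$. In view of~\eqref{eq:DM} and Girsanov's theorem, $A-\int\zeta\cdot h\,dr$ is increasing. The choice $h=k\,\Pi\zeta/|\Pi\zeta|$, with $0/0=0$, gives
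\[
 k\int_0^T|\Pi\zeta|\,dr\le A_T\quad\text{for all }k\ge1.
\]
Therefore $\Pi\zeta=0$, and $N^P=0$ by~\eqref{eq:N}.
\end{proof}

\begin{remark}
Two conventions differ from \cite{Nutz12}. First, $\int_0^Tc(r,\nu_r)\,dr$ is required there to be finite on every path. Theorem~\ref{th:2bsde} also holds for that smaller class of controls. Indeed, let $\nu$ belong to it and let $\nu'\in\cU$ agree with $\nu$ on $[0,t]$. Following $\nu'$ while $\int_t^\cdot c(r,\nu'_r)\,dr\le k$, and $\nu$ afterwards, defines a control in the smaller class whose state equals $X^{\nu'}$ with probability tending to one as $k\to\infty$. So the norm, the polar sets and, for $\xi\in\Lb$, formula~\eqref{eq:esssup} are unchanged. Second, we have made explicit a lower bound in the minimality statement. Some such condition is needed, since a doubling strategy solves the equation for $\xi=0$ with $Y_0=-1$.
\end{remark}

\section{The Exact Criterion for the $G$-Expectation}\label{se:sharp}

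In this section, $U$ is a nonempty Borel subset of $\R^{d\times d}$ and $X^\nu=\int\nu\,dW$. After rescaling time and $U$, we may take $T=1$.

\begin{theorem}\label{th:sharp}
The following are equivalent.
\begin{enumerate}
\item The 2BSDE has a solution of class {\rm(D)} for every $\xi\in\Lb$.
\item The 2BSDE has a solution of class {\rm(D)} for $\xi=\1_C$, for every compact $C\subseteq\Omega$.
\item All $u\in U$ have the same kernel, or all $u\in U$ have the same $uu^\top$.
\end{enumerate}
If {\rm(iii)} fails, there is $P^*\in\cP$ such that for every $\eps\in(0,1)$ one can find a compact set $C$ and a martingale measure $Q^*\sim P^*$ for $B$ with
\begin{equation}\label{eq:gap}
 \sup_{P\in\cP}P(C)\le\eps,\qquad Q^*(C)\ge1-\eps.
\end{equation}
\end{theorem}

For $d=1$, condition (iii) fails exactly when $0\in U\ne\{0\}$. The proof, given in Section~\ref{se:proof}, rests on the following construction.

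\subsection{An Inspection Scheme}

For $j\ge1$, put
\[
 \ell_j=2^{j+3},\qquad n_j=\ell_1\cdots\ell_j=2^{j(j+7)/2},\qquad q_j=2^{n_j},\qquad b_j=n_j^{-1/4},
\]
and $n_0=1$. Define $\kappa_1=1/2$, $\theta_j=\kappa_jn_j^{-4}$ and $\kappa_{j+1}=\theta_jn_j^{-4}$. Then $\log(1/\kappa_j)$ and $\log(1/\theta_j)$ are $O(j^3)$.

A \emph{$j$-cell} is an interval $(k/n_j,(k+1)/n_j]\subseteq(0,1]$. A \emph{$j$-block} is a $(j-1)$-cell; it consists of $\ell_j$ $j$-cells, numbered from left to right. Let $\T_j$ be the set of endpoints of $j$-blocks. The increment of a real path $y$ over a cell $I$ is denoted by $y(I)$.

With $\Phi$ the standard normal distribution function, the \emph{digit} of $x\in\R$ is
\[
 \delta_j(x)=\lceil q_j\Phi(\sqrt{n_j}\,x)\rceil\in\{1,\dots,q_j\}.
\]
The digit of an $N(0,1/n_j)$ variable is uniformly distributed. For all large $j$,
\begin{equation}\label{eq:digit}
 |x|\le b_j\ \text{ and }\ \delta_j(x)=\delta_j(x')\quad\Longrightarrow\quad|x-x'|\le n_j^{-2}.
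\end{equation}
Indeed, an interval of length $n_j^{-2}$ in $[-2b_j,2b_j]$ has $N(0,1/n_j)$-measure at least $(2\pi n_j^3)^{-1/2}e^{-2\sqrt{n_j}}$, which exceeds $1/q_j$.

The \emph{record} $D_j(y,t)$ is the list of the digits $\delta_j(y(I))$ of all $j$-cells $I\subseteq(0,t]$, in chronological order. The set $\cD_j$ of possible records has at most $2q_j^{n_j}=2^{n_j^2+1}$ elements.

\begin{lemma}\label{le:hash}
Let $p_j=1/(\ell_j-1)$. For all large $j$, there is a map $\varphi_j:\{1,\dots,q_j\}\times\cD_{j+1}\to\{2,\dots,\ell_j\}$ such that the functions $\chi_i(k,D)=\1_{\{\varphi_j(k,D)=i\}}-p_j$ satisfy
\begin{equation}\label{eq:hash}
 \frac1{q_j}\sum_{k=1}^{q_j}\chi_i(k,D)\chi_i(k,D')\le\kappa_{j+1}\quad\text{for }2\le i\le\ell_j\text{ and }D\ne D'.
\end{equation}
\end{lemma}

\begin{proof}
Choose the values of $\varphi_j$ independently and uniformly. The summands in~\eqref{eq:hash} are then independent, centered and bounded by one. By Hoeffding's inequality, the probability that one of the inequalities fails is at most $\ell_j|\cD_{j+1}|^2\exp(-q_j\kappa_{j+1}^2/2)$. This tends to zero, because $\log|\cD_{j+1}|=2^{O(j^2)}$ while $q_j\kappa_{j+1}^2=2^{n_j-O(j^3)}$.
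\end{proof}

Fix such maps, choosing $\varphi_j$ arbitrarily for the finitely many remaining $j$. Fix also a sequence $(h_j)$ in which every rational number occurs infinitely often. Consider a real path $y$ and a $j$-block with left endpoint $t$ and first cell $I_1$. We call $\delta_j(y(I_1))$ the \emph{key} of the block, and declare the following of its cells \emph{active} for $y$:
\begin{enumerate}[label=(A\arabic*)]
\item cell number $1$;
\item cell number $\varphi_j\big(\delta_j(y(I_1)),D_{j+1}(y,t)\big)$;
\item cells number $2$ and $3$, if $y_t>h_j$.
\end{enumerate}
Rules (A1) and (A2) are the inspections. Rule (A3) serves to make $y$ observable. Let $\alpha(y)$ be the indicator of the union of the active cells of all levels. Whether a cell is active depends only on $y$ up to its left endpoint, so $\alpha$ is predictable. Since $\sum_j4/\ell_j=1/2$, the active cells of levels above $j$ cover at most half of any $j$-cell. In particular,
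\begin{equation}\label{eq:half}
 \int_0^1\alpha_r(y)\,dr\le1/2.
\end{equation}

\begin{lemma}\label{le:decode}
Let $y,y'$ be continuous paths starting at zero. Suppose that $\alpha(y)=\alpha(y')$ a.e.\ on $[0,t]$, and that $y-y'$ is constant on each subinterval of $[0,t]$ on which $\alpha(y)=1$ a.e. Then $y=y'$ on $[0,t]$.
\end{lemma}

\begin{proof}
Call a cell in $[0,t]$ full if $\alpha(y)=1$ a.e.\ on it. A $j$-cell is full if and only if it lies in an active cell of level at most $j$, and this applies to both $y$ and $y'$. Consider a $j$-block in $[0,t]$, with left endpoint $r$, which is not full. Its cells $2$ and $3$ are both full if and only if $y_r>h_j$, since (A2) activates only one cell. For the same reason, they are both full if and only if $y'_r>h_j$.

Now suppose that a rational $h$ lies strictly between $y$ and $y'$ on an open interval $O\subseteq(0,t)$. Whenever $h_j=h$, all $j$-blocks with closure in $O$ must then be full. Hence $\alpha(y)=1$ a.e.\ on $O$, and $y-y'$ is constant there. So the continuous function $y-y'$ is locally constant wherever it is nonzero in $(0,t)$. As it starts at zero, it vanishes on $[0,t]$.
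\end{proof}

\subsection{Reports in a Brownian Filtration}

The next proposition is the core of the argument. It would be false in a general filtration, where one can give $R$ an arbitrary drift outside the active cells by a change of measure.

\begin{proposition}\label{pr:rigid}
Let $\beta$ be a real $\bar\F^W$-Brownian motion. Let $R$ be an $\bar\F^W$-adapted process with $R_0=0$ and $1/3$-H\"older continuous paths. Suppose that, a.s., $R(I)=\beta(I)$ for every cell $I$ that is active for $R$. Then $E[R_1^2]\le1$.
\end{proposition}

\begin{proof}
We approximate $R_1$ in probability by sums of martingale differences of total variance at most one. At the countably many endpoints $t$ of cells, we choose $R_t$ and $\beta_t$ to be Borel functions of $W|_{[0,t]}$. Fix large integers $j_0<J$ and put $s=1/n_J$.

\emph{Step 1: Copies.} For $w\in\Omega^0$, let $W^w$ be the path which equals $w$ on $[0,s]$ and has the increments of $W$ after $s$. We write $\pi$ for the Wiener measure in the variable $w$, and use a superscript $w$ for functionals evaluated at $W^w$. Under $\pi\otimes P_0$, the process $W^w$ is a Brownian motion. So, a.s., the hypothesis of the proposition holds for $(R^w,\beta^w)$ for $\pi$-a.e.\ $w$. Moreover, conditionally on $\cH_s=\sigma(W_t-W_s:t\ge s)$, the law of $W$ is the law of $W^w$ under $\pi$.

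For $t\ge s$, define the mass of the current record by
\[
 m_j(t)=\pi\{w:D_j(R^w,t)=D_j(R,t)\}.
\]
It is $\cF^W_t$-measurable and nonincreasing in $t$. Note that $m^w_j(t)$ is the $\pi$-measure of the set of copies with record $D_j(R^w,t)$. The cell $(0,s]$ is active by (A1), so $R^w_s=\beta^w_s$ has law $N(0,s)$ under $\pi$. Hence, for large $J$,
\begin{equation}\label{eq:fine}
 m_J(s)=1/q_J\le\kappa_J\quad\text{a.s.}
\end{equation}
On the other hand, $\cH_s$ increases to $\cF^W_1$ as $s\downarrow0$, and $D_{j_0}(R,1)$ takes finitely many values. By L\'evy's zero-one law,
\begin{equation}\label{eq:coarse}
 m_{j_0}(1)\to1\quad\text{a.s.\ as }J\to\infty,\text{ for fixed }j_0.
\end{equation}
This is where we need $R$ to be a functional of $W$.

Set $\tau_J=s$. For $j=J-1,\dots,j_0$, define the stopping times
\[
 \varrho_j=\min\{t\in\T_j:t\ge\tau_{j+1}\},\qquad
 \tau_j=\inf\{t\in\T_j:t\ge\varrho_j,\ m_j(t)\le\kappa_j\}\wedge1.
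\]
The $j$-blocks in $(\varrho_j,\tau_j]$, and their $j$-cells, are called \emph{used}. Used cells are pairwise disjoint. By~\eqref{eq:fine} and the definitions, a used $j$-block with left endpoint $t$ satisfies
\begin{equation}\label{eq:used}
 m_{j+1}(\varrho_j)\le\kappa_{j+1},\qquad m_j(t)>\kappa_j.
\end{equation}

\emph{Step 2: Every cell is inspected in many copies.} Fix $j_0\le j<J$. For $r,t\in\T_j$ with $s\le r\le t$, let
\[
 \Gamma(r,t)=\{w:D_j(R^w,t)=D_j(R,t),\ m^w_{j+1}(r)\le\kappa_{j+1}\},\qquad\gamma(r,t)=\pi(\Gamma(r,t)).
\]
These sets decrease in $t$ and are determined by $W|_{[0,t]}$. For $t<1$, let $k_t$ be the key of $R$ in the $j$-block starting at $t$. By (A1), $k_t$ is the digit of an increment of $\beta$, so it is uniform and independent of $\cF^W_t$. It splits $\Gamma(r,t)$ into the disjoint sets
\[
 \Gamma_i(r,t)=\{w\in\Gamma(r,t):\varphi_j(k_t,D_{j+1}(R^w,t))=i\},\quad2\le i\le\ell_j.
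\]
We claim that outside an event of probability at most $9/n_j$, the left endpoint $t$ of every used $j$-block satisfies
\begin{equation}\label{eq:good}
 \gamma(\varrho_j,t)\ge\theta_j,\qquad\pi(\Gamma_i(\varrho_j,t))\ge\frac{\gamma(\varrho_j,t)}{2\ell_j}\quad\text{for }2\le i\le\ell_j.
\end{equation}

Fix deterministic $r\le t<1$ as above and write $\gamma=\gamma(r,t)$. Given $\cH_s$, at most $1/\kappa_j$ values of $D_j(R^w,t)$ have mass above $\kappa_j$. For each such value, consider the set of copies which have this record and satisfy $m^w_{j+1}(r)\le\kappa_{j+1}$. Those of these sets which have measure below $\theta_j$ have total measure at most $\theta_j/\kappa_j$. Since $W$ is conditionally distributed like a copy,
\begin{equation}\label{eq:bad1}
 P_0\big(m_{j+1}(r)\le\kappa_{j+1},\ m_j(t)>\kappa_j,\ \gamma<\theta_j\big)\le\theta_j/\kappa_j=n_j^{-4}.
\end{equation}
Next, let $f_D=\pi\{w\in\Gamma(r,t):D_{j+1}(R^w,t)=D\}$. These weights are $\cF^W_t$-measurable and sum to $\gamma$. They are at most $\kappa_{j+1}$, because $m^w_{j+1}(t)\le m^w_{j+1}(r)\le\kappa_{j+1}$ on $\Gamma(r,t)$. As $\pi(\Gamma_i(r,t))-p_j\gamma=\sum_Df_D\chi_i(k_t,D)$, Lemma~\ref{le:hash} yields
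\[
 E\big[(\pi(\Gamma_i(r,t))-p_j\gamma)^2\,\big|\,\cF^W_t\big]\le\sum_Df_D^2+\kappa_{j+1}\gamma^2\le2\kappa_{j+1}\gamma.
\]
Using $p_j\ge1/\ell_j$ and Chebyshev's inequality, we get
\begin{equation}\label{eq:bad2}
 P_0\Big(\gamma\ge\theta_j,\ \pi(\Gamma_i(r,t))<\frac{\gamma}{2\ell_j}\Big)\le\frac{8\ell_j^2\kappa_{j+1}}{\theta_j}=8\ell_j^2n_j^{-4}.
\end{equation}
There are at most $n_{j-1}^2$ pairs $(r,t)$ and $\ell_j$ indices $i$. Summing~\eqref{eq:bad1} and~\eqref{eq:bad2} gives at most $9/n_j$, and the claim follows in view of~\eqref{eq:used}.

\emph{Step 3: Martingale differences.} Let $\psi_j(x)=(x\wedge b_j)\vee(-b_j)$. If $I$ is cell number $i$ of a used $j$-block with left endpoint $t$, write $\Gamma_i=\Gamma_i(\varrho_j,t)$ and set
\[
 \eta_I=\psi_j(\beta(I))\quad\text{if }i=1,\qquad
 \eta_I=\frac1{\pi(\Gamma_i)}\int_{\Gamma_i}\psi_j(\beta^w(I))\,\pi(dw)\quad\text{if }i\ge2,
\]
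with $0/0=0$. For all other cells, set $\eta_I=0$.

Let $I=(u,u']$ with $u\ge s$. Then $\eta_I$ is $\cF^W_{u'}$-measurable. The event that $I$ is used is determined by $W|_{[0,u]}$, and so is the set $\Gamma_i$ when $i\ge2$. Under $\pi\otimes P_0$, the increment $\beta^w(I)$ has law $N(0,|I|)$ and is independent of $(w,W|_{[0,u]})$. Since $\psi_j$ is odd, Fubini's theorem and Jensen's inequality give
\[
 E[\eta_I|\cF^W_u]=0,\qquad E[\eta_I^2|\cF^W_u]\le|I|\,\1_{\{I\text{ is used}\}}.
\]
Two distinct cells are either disjoint or nested, and nested cells are never both used. Hence the variables $\eta_I$ are orthogonal, and their sum $S$ satisfies
\begin{equation}\label{eq:S}
 E[S^2]\le1.
\end{equation}

\emph{Step 4: The error.} We work on the event where
\begin{enumerate}[label=(\alph*)]
\item \eqref{eq:good} holds for all used $j$-blocks, $j_0\le j<J$;
\item $m_{j_0}(1)>\kappa_{j_0}$, so that $\tau_{j_0}=1$;
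\item $|R_t-R_u|\le|t-u|^{1/4}$ whenever $|t-u|\le1/n_{j_0-1}$.
\end{enumerate}
By Step~2, \eqref{eq:coarse} and the H\"older continuity of $R$, its probability tends to one as $j_0\to\infty$, provided that $J=J(j_0)$ is large enough.

Let $(t,t']$ be a used $j$-block and let $I$ be its cell number $i$. By (c), $|R(I)|\le b_j$. If $i=1$, then $\eta_I=R(I)$. Let $i\ge2$ and $w\in\Gamma_i\cap\Gamma(\varrho_j,t')$. Then $R^w$ and $R$ have the same digits throughout the block, and in particular the same key. By the definition of $\Gamma_i$ and (A2), the cell $I$ is active for $R^w$. Thus $\beta^w(I)=R^w(I)$ for a.e.\ such $w$, and this is within $n_j^{-2}$ of $R(I)$ by~\eqref{eq:digit}. It follows that
\[
 |R(I)-\eta_I|\le n_j^{-2}+2b_j\,\frac{\pi(\Gamma_i\setminus\Gamma(\varrho_j,t'))}{\pi(\Gamma_i)}.
\]
Summing over the cells of the block and using~\eqref{eq:good}, we obtain
\[
 \sum_{I\subseteq(t,t']}|R(I)-\eta_I|\le\ell_jn_j^{-2}+4b_j\ell_j\Big(1-\frac{\gamma(\varrho_j,t')}{\gamma(\varrho_j,t)}\Big).
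\]
For the last used $j$-block, we bound the bracket by one. For the others, we bound it by $\log(\gamma(\varrho_j,t)/\gamma(\varrho_j,t'))$. These logarithms telescope, and their sum is at most $\log(1/\theta_j)$ by~\eqref{eq:good}. Furthermore, (c) gives $|R_{\varrho_j}-R_{\tau_{j+1}}|\le b_{j-1}$ and $|R_s|\le b_J$. Since $\tau_{j_0}=1$, we conclude that
\[
 |R_1-S|\le b_J+\sum_{j\ge j_0}\Big(b_{j-1}+\frac1{n_j}+4b_j\ell_j\big(1+\log(1/\theta_j)\big)\Big).
\]
The series converges, as $b_j=2^{-j(j+7)/8}$ and $\ell_j\log(1/\theta_j)=O(2^jj^3)$. Hence $S\to R_1$ in probability as $j_0\to\infty$. The proposition follows from~\eqref{eq:S} and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}\label{se:proof}

Suppose that (iii) holds. If the kernel is constant, then (i) follows from Theorem~\ref{th:2bsde}. If $uu^\top$ is constant, $\cP$ has a single element $P$, under which $B$ is a Brownian motion with this covariance. By the representation theorem, the orthogonal martingale $N^P$ of Theorem~\ref{th:2bsde} vanishes, so (i) holds again. Clearly (i) implies (ii). From now on, we assume that (iii) fails; we prove~\eqref{eq:gap} and show that (ii) fails.

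\emph{Step 1: The reference law.} There are $u_0,u_1\in U$ with different kernels such that $a_0:=u_0u_0^\top$ and $a_1:=u_1u_1^\top$ also differ. Indeed, take two matrices with different kernels. If they have the same $uu^\top$, take a third one with another value of $uu^\top$; its kernel differs from that of one of the first two. After relabeling, there is $e\in\ker u_0$ with $u_1e\ne0$. Put
\[
 z=\frac{u_1e}{|u_1^\top u_1e|},\qquad v=u_1^\top z,
\]
so that $|v|=1$ and $v\cdot e>0$. Let $\beta^*=v\cdot W$ and $\nu^*_t=u_{\alpha_t(\beta^*)}$, and let $P^*$ be the law of $X^*=X^{\nu^*}$.

For $\lambda>0$, let $Q=Q^h$ with $h=\lambda(1-\alpha(\beta^*))e$. Since $\nu^*h=0$, the law $Q^*$ of $X^*$ under $Q$ is a martingale measure equivalent to $P^*$. Under $Q$, the process $\beta^*$ is a Brownian motion plus a drift whose integral over $[0,1]$ is at least $\lambda\,v\cdot e/2$, by~\eqref{eq:half}. We can therefore choose $\lambda$, and then a constant $C_0$, such that
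\begin{equation}\label{eq:Q}
 Q\big(\beta^*\in H,\ \beta^*_1\ge\eps^{-1/2}\big)>1-\eps,
\end{equation}
where $H$ is the set of real paths $y$ with $y_0=0$ and $|y_t-y_r|\le C_0|t-r|^{1/3}$.

\emph{Step 2: Reading the report from the state.} For rational $r$, fix an $\cF_r$-measurable version of $\br{B}_r$ that is valid under all $P\in\cP$. We say that $y\in H$ \emph{explains} $\omega\in\Omega$ up to time $t$ if
\begin{enumerate}[label=(E\arabic*)]
\item $\br{B}_r(\omega)=\int_0^ra_{\alpha_u(y)}\,du$ for all rational $r\in(0,t]$;
\item $z\cdot\omega-y$ is constant on each subinterval of $[0,t]$ on which $\alpha(y)=1$ a.e.
\end{enumerate}
This is a Borel relation between the restrictions of $\omega$ and $y$ to $[0,t]$, since intervals with rational endpoints suffice in (E2). As $a_0\ne a_1$, condition (E1) determines $\alpha(y)$ a.e.\ on $[0,t]$. By Lemma~\ref{le:decode}, $y|_{[0,t]}$ is then determined by $\omega|_{[0,t]}$. The Lusin--Souslin theorem on injective Borel maps \cite[Section~15.A]{Kechris} shows that the set $\Sigma_t$ of paths explained up to $t$ is in $\cF_t$, and that $\Psi_t(\omega):=y_t$ is $\cF_t$-measurable on $\Sigma_t$. The sets $\Sigma_t$ decrease in $t$. Define the Borel set
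\[
 \Sigma=\Sigma_1\cap\{\Psi_1\ge\eps^{-1/2}\}.
\]
On $\{\beta^*\in H\}$, the path $\beta^*$ a.s.\ explains $X^*$ up to time $1$. Thus $Q^*(\Sigma)>1-\eps$ by~\eqref{eq:Q}, and there is a compact set $C\subseteq\Sigma$ with $Q^*(C)\ge1-\eps$.

\emph{Step 3: Arbitrary strong controls.} Let $\nu\in\cU$ and $X=X^\nu$. Put $g=\nu^\top z$ on $\{\nu\nu^\top=a_1\}$ and $g=v$ elsewhere. Then $|g|=1$, so $\beta=\int g\,dW$ is an $\bar\F^W$-Brownian motion. Consider the stopping time $\tau=\sup\{t:X\in\Sigma_t\}$. The path $t\mapsto\Psi_t(X)$ is H\"older continuous on $[0,\tau)$, and we extend it continuously to $\tau$. The process
\[
 R_t=\Psi_{t\wedge\tau}(X)+\beta_t-\beta_{t\wedge\tau}
\]
is adapted and $1/3$-H\"older continuous, with $R_0=0$.

Let $I$ be active for $R$, and let $t<\tau$ be such that $I\cap[0,t]\neq\emptyset$. On $[0,t]$, the path $R$ agrees with a path that explains $X$, and $I$ is active for that path as well. By (E1), $\nu\nu^\top=a_1$ a.e.\ on $I\cap[0,t]$. So the continuous local martingale $z\cdot X-\beta$ has constant quadratic variation on this interval, and is therefore constant on it. By (E2), the same is true of $R-\beta$. After $\tau$, the process $R-\beta$ is constant by definition. Thus $R(I)=\beta(I)$, and Proposition~\ref{pr:rigid} applies. As $R_1=\Psi_1(X)$ on $\{X\in\Sigma_1\}$, we obtain
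\[
 P_0(X\in C)\le P_0(R_1\ge\eps^{-1/2})\le\eps.
\]
This proves~\eqref{eq:gap}.

\emph{Step 4: Nonexistence.} Let $\eps<1/2$ and suppose that $(Y,Z)$ is a solution of class (D) for $\xi=\1_C$. By Theorem~\ref{th:2bsde}, $Y=\cE(\xi)$. In particular, $Y\ge0$ and $Y_0\le V_0\le\eps$ q.s. Since $M^{P^*}=B$, equation~\eqref{eq:2bsde} with $N^{P^*}=0$ gives
\[
 \eps+\int_0^\cdot Z\,dB\ge0,\qquad\eps+\int_0^1Z\,dB\ge\1_C\qquad P^*\text{-a.s.}
\]
Under $Q^*\sim P^*$, the process on the left is a nonnegative local martingale, hence a supermartingale. So $Q^*(C)\le\eps$, contradicting~\eqref{eq:gap}.\qed

\begin{remark}
Step~4 also shows that superhedging $\1_C$ with wealth bounded from below requires an initial capital of at least $1-\eps$, although $\sup_{P\in\cP}P(C)\le\eps$. Moreover, \eqref{eq:gap} extends to mixtures of laws in $\cP$ and to their limits in total variation. Thus saturation cannot be restored by randomizing the control at time zero or by taking such limits.

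Theorem~\ref{th:sharp} shows that Theorem~\ref{th:2bsde}(ii) is false without a condition such as (a) or (b). For general path-dependent coefficients with controlled drift, we do not claim a necessary and sufficient condition on $(\mu,\sigma)$.
\end{remark}

\begin{thebibliography}{99}
\small\setlength{\itemsep}{0pt}

\bibitem{BS} D.~P. Bertsekas and S.~E. Shreve. \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press, 1978.

\bibitem{Bichteler} K.~Bichteler. Stochastic integration and $L^p$-theory of semimartingales. \emph{Ann. Probab.}, 9:49--89, 1981.

\bibitem{BD} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.}, 26:1641--1659, 1998.

\bibitem{CW} J.~L. Carter and M.~N. Wegman. Universal classes of hash functions. \emph{J. Comput. System Sci.}, 18:143--154, 1979.

\bibitem{CTT} J.~Claisse, D.~Talay, and X.~Tan. A pseudo-Markov property for controlled diffusion processes. \emph{SIAM J. Control Optim.}, 54:1017--1029, 2016.

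\bibitem{DM} C.~Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem{DFST} L.~Dubins, J.~Feldman, M.~Smorodinsky, and B.~Tsirelson. Decreasing sequences of $\sigma$-fields and a measure change for Brownian motion. \emph{Ann. Probab.}, 24:882--904, 1996.

\bibitem{EQ} N.~El~Karoui and M.-C. Quenez. Dynamic programming and pricing of contingent claims in an incomplete market. \emph{SIAM J. Control Optim.}, 33:29--66, 1995.

\bibitem{ElKarouiTan} N.~El~Karoui and X.~Tan. Capacities, measurable selection and dynamic programming. Part II: Application in stochastic control problems. arXiv:1310.3364.

\bibitem{ES} M.~\'Emery and W.~Schachermayer. On Vershik's standardness criterion and Tsirelson's notion of cosiness. In \emph{S\'eminaire de Probabilit\'es XXXV}, pages 265--305. Springer, 2001.

\bibitem{HJL} M.~Hu, S.~Ji, and X.~Li. BSDEs driven by $G$-Brownian motion under degenerate case and its application to the regularity of fully nonlinear PDEs. arXiv:2205.09164.

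\bibitem{Karandikar} R.~L. Karandikar. On pathwise stochastic integration. \emph{Stochastic Process. Appl.}, 57:11--18, 1995.

\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{NN} A.~Neufeld and M.~Nutz. Superreplication under volatility uncertainty for measurable claims. \emph{Electron. J. Probab.}, 18(48), 2013.

\bibitem{Nutz12} M.~Nutz. A quasi-sure approach to the control of non-Markovian stochastic differential equations. \emph{Electron. J. Probab.}, 17(23), 2012.

\bibitem{Nutz15} M.~Nutz. Robust superhedging with jumps and diffusion. \emph{Stochastic Process. Appl.}, 125:4543--4555, 2015.

\bibitem{NutzSoner} M.~Nutz and H.~M. Soner. Superhedging and dynamic risk measures under volatility uncertainty. \emph{SIAM J. Control Optim.}, 50:2065--2089, 2012.

\bibitem{PRS} D.~Possama\"i, M.~Rodrigues, and A.~Saplaouras. Mind the jumps: well-posedness of semi-martingale 2BSDEs. arXiv:2507.01767.

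\bibitem{PTZ} D.~Possama\"i, X.~Tan, and C.~Zhou. Stochastic control for a class of nonlinear kernels and applications. \emph{Ann. Probab.}, 46:551--603, 2018.

\bibitem{RTY} Z.~Ren, N.~Touzi, and J.~Yang. Nonlinear predictable representation and $L^1$-solutions of backward SDEs and second-order backward SDEs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58:639--666, 2022.

\bibitem{STZ11} H.~M. Soner, N.~Touzi, and J.~Zhang. Martingale representation theorem for the $G$-expectation. \emph{Stochastic Process. Appl.}, 121:265--287, 2011.

\bibitem{STZ12} H.~M. Soner, N.~Touzi, and J.~Zhang. Wellposedness of second order backward SDEs. \emph{Probab. Theory Related Fields}, 153:149--190, 2012.

\bibitem{Stricker} C.~Stricker. Quasimartingales, martingales locales, semimartingales et filtration naturelle. \emph{Z. Wahrsch. Verw. Gebiete}, 39:55--63, 1977.

\bibitem{SY} C.~Stricker and M.~Yor. Calcul stochastique d\'ependant d'un param\`etre. \emph{Z. Wahrsch. Verw. Gebiete}, 45:109--133, 1978.

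\bibitem{T75} B.~Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.}, 20:416--418, 1975.

\bibitem{T97} B.~Tsirelson. Triple points: from non-Brownian filtrations to harmonic measures. \emph{Geom. Funct. Anal.}, 7:1096--1142, 1997.

\end{thebibliography}

\end{document}
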